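\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\spr}{\mathsf{spr}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\spar}{\mathsf{spar}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\HD}{\mathrm{HD}_1^n}
\newcommand{\IP}{\mathrm{IP}_n}
\newcommand{\Disj}{\mathrm{Disj}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\title{Short Proofs for Spiky Rank\\ and a Tight Bound for Hamming Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

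\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the principal theorems of Hambardzumyan, Myasnikov, Riazanov, Shirley and Shraibman on spiky rank. Their $\Omega(\sqrt{\log N})$ lower bound for the $N\times N$ Hamming-distance-one matrix is replaced by one paragraph of counting in a binary tree. The count gives $\frac14\log N$, which is optimal up to a factor of about two and answers a question of theirs. Their general lower bound framework, and with it their bound for expanders, follows from a single entrywise multiplication. Their dimension-free bound on blocky rank in terms of spiky rank follows from an induction on affine dimension. We also include a brief proof of their rigidity theorem with a better constant.
\end{abstract}

\section{Introduction}

A lower bound on rank can be certified by exhibiting one invertible submatrix. For matrix parameters that regard the identity matrix as simple, such a certificate is useless, and even modest lower bounds take work. Two parameters of this kind are \emph{blocky rank}, defined by Hambardzumyan, Hatami and Hatami \cite{HHH23}, and \emph{spiky rank}, defined by Hambardzumyan, Myasnikov, Riazanov, Shirley and Shraibman \cite{HMRSS26}.

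\begin{definition}[Blocky and spiky rank]
A matrix is \textbf{spiky} if it vanishes outside some nonempty rectangles $A_j\times B_j$, its \emph{blocks}, where no two blocks share a row or a column and each block has rank at most one. It is \textbf{blocky} if all entries of the blocks equal $1$.

The \textbf{spiky rank} $\spr(M)$ is the least number of spiky matrices with sum $M$. The \textbf{blocky rank} $\br(M)$ is the least number of blocky matrices whose linear span contains $M$.
\end{definition}

\subsection{Motivation and Earlier Work}

\paragraph{Blocky and spiky rank.}
Blocky rank is tied to communication with an equality oracle \cite{HHH23} and to threshold circuits \cite{AY24}. Spiky rank, which is never larger, is linked in \cite{HMRSS26} to matrix rigidity and ReLU circuits. The main technical results of that paper include a framework for explicit lower bounds, its applications to Hamming distance and to expanders, and a dimension-free comparison of the two ranks. We reprove these, along with the rigidity theorem, at their full strength or better. We know of no other proofs than the original ones.

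No lemma of \cite{HMRSS26} is assumed. The only outside tool is the expander mixing lemma, which is used only for expanders. We do not revisit the results on random matrices, ReLU circuits, sparse Boolean matrices, or sign and approximate ranks.

\paragraph{Depth-two linear circuits.}
A sum of $t$ spiky $N\times N$ matrices is computed by a depth-two linear circuit with at most $2Nt$ wires, one middle gate per block. Our Hamming distance bound is really a bound on wires. It is in the tradition of the multiscale lower bounds for such circuits \cite{Pip82,AKW90,Pud94}, and its charging of costs to the nodes of a binary tree is modelled on the information transfer method of P\u{a}tra\c{s}cu and Demaine \cite{PD06}. Much stronger wire bounds for the Walsh--Hadamard and Disjointness matrices have recently been obtained conditionally on a statement about asymptotic spectra of tensors; see \cite{Tom26}. We do not use them.

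\subsection{Results}

\subsubsection{Matrix Rigidity}

The rigidity $\cR_M(r)$ is the least number of entries of $M$ that have to be changed to obtain rank at most $r$.

\begin{restatable}{theorem}{thmrigid}\label{thm:rigid}
Over any field, if $0\le r\le\spr(M)$, then $\cR_M(r)\ge\frac12(\spr(M)-r)^2$.
\end{restatable}

Theorems 1.1 and 4.2 of \cite{HMRSS26} have the constant $\frac14$. Their proof is already short. We keep its two kinds of spiky matrices and replace its two-phase procedure with a one-step induction.

\subsubsection{Bounds for Specific Matrices}

\emph{Hamming distance.}
Let $N=2^n$. For $x,y\in\{0,1\}^n$, put $\HD[x,y]=1$ if $x$ and $y$ are at Hamming distance one, and $\HD[x,y]=0$ otherwise. Theorem 1.8 of \cite{HMRSS26} states that $\spr(\HD)=\Omega(\sqrt n)$, and Open Problem 1.9 there asks for $\Omega(n)$. Our main result is a simpler proof that gives the stronger bound.

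\begin{restatable}{theorem}{thmhd}\label{thm:hd}
Over any field, $n/4\le\spr(\HD)\le\br(\HD)\le\lceil n/2\rceil$.
\end{restatable}

The original proof separates small blocks from large ones, applies an edge-isoperimetric inequality, extracts an induced matching, and shrinks the matching by repeated random restrictions. None of these steps appears in ours. We place one identity submatrix at each internal node of a binary tree, and note that a block with $m$ rows and columns in total meets fewer than $m$ of them. The same count gives $\Omega(n)$ for Inner Product and Disjointness, where \cite{HMRSS26} has $\Omega(n/\log n)$.

\medskip\noindent
\emph{Expander graphs.}
An $(N,d,\lambda)$-expander is a simple $d$-regular graph $G$ on $N$ vertices, $d\ge1$, whose adjacency matrix $M_G$ has all eigenvalues except the top one in $[-\lambda,\lambda]$. The following is Theorem 1.10 of \cite{HMRSS26}, with an explicit constant.

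\begin{restatable}{theorem}{thmexp}\label{thm:exp}
Every $(N,d,\lambda)$-expander $G$ satisfies $\spr(M_G)\ge\frac14\min\big(\frac d\lambda,\log\frac N{d^2}\big)$.
\end{restatable}

It is a consequence of the general framework \cite[Theorem 6.1]{HMRSS26}, which we prove under weaker hypotheses as Theorem~\ref{thm:frame}. Here we do keep the original division into small and large blocks. The iterated probabilistic lemma, adapted there from \cite{AY24}, is replaced by multiplication with a matrix of low rank that vanishes exactly on the small blocks. That matrix comes from the familiar fact that non-equality has support rank two (see \cite{GHIS25}).

\subsubsection{Relations to Other Matrix Parameters}

\begin{restatable}{theorem}{thmbr}\label{thm:br}
If $M$ is a Boolean matrix with $\spr(M)=k$, then $\br(M)\le(3k+6)^k$.
\end{restatable}

This gives $\br(M)\le k^{O(k)}$, which is Theorem 1.13 of \cite{HMRSS26}. Indeed, $3k+6\le k^4$ for $k\ge2$, and a Boolean spiky matrix is itself blocky.

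As in the original proof, we sort the entries by the summands whose blocks contain them. The original then runs a recursion over blocky covers, choosing a column basis and classifying the ``spoiled'' rows at each level. We observe instead that the two kinds of information about a row, membership in a block and the value of an entry, are both affine equations in the same $k$ unknowns. A bounded search tree on affine subspaces, of the kind used for hyperplane covering in \cite{LM05}, then handles both at once.

Finally, Theorem~\ref{thm:hd} provides the explicit quadratic separation of spiky rank from the $\gamma_2$-norm requested in \cite[Section 7.4]{HMRSS26}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Rigidity is treated in Section~\ref{sec:rigid}, explicit lower bounds in Section~\ref{sec:explicit}, and blocky rank and the $\gamma_2$-norm in Section~\ref{sec:relations}.

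\section{Preliminaries}\label{sec:prelim}

Matrices are real unless stated otherwise, and logarithms are to base two. We write $J$ for the all-one matrix, $\circ$ for the entrywise product, and $\spar(M)$ for the number of nonzero entries of $M$. Recall that $\rk(F\circ L)\le\rk(F)\,\rk(L)$. By definition, spiky rank is subadditive and is at most the rank.

The \emph{size} of a block $A\times B$ is $|A|+|B|$. Since the blocks of one spiky matrix share no rows or columns, we have the following.

\begin{fact}\label{fact:size}
The blocks of $t$ spiky $N\times N$ matrices have total size at most $2Nt$.
\end{fact}

\paragraph{Labels.}
Number the blocks of a spiky matrix $1,2,\dots$, and let $a(x)$ and $b(y)$ be the numbers of the blocks containing row $x$ and column $y$. Rows in no block get the label $-1$, and columns in no block get $-2$. Then $(x,y)$ lies in a block exactly when $a(x)=b(y)$, and the matrix has the form
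\[
(x,y)\mapsto\mathbf 1[a(x)=b(y)]\,u(x)\,v(y).
\]
Conversely, $\mathbf 1[a(x)=b(y)]$ is blocky for labels in any set. Taking pairs of labels shows that an entrywise product of blocky matrices is blocky, so $\br(E\circ W)\le\br(E)\,\br(W)$.

\section{Connection to matrix rigidity}\label{sec:rigid}

\thmrigid*

\begin{proof}
We show by induction on the integer $k\ge0$ that $\spr(C)\ge k$ implies $\spar(C)\ge1+2+\dots+k$. Let $k\ge1$. A matrix with at most one nonzero entry per column is spiky, with one block for each nonzero row. Hence some column of $C$ has at least $k$ nonzero entries. A single column is also spiky, so erasing that column leaves spiky rank at least $k-1$, and the induction hypothesis applies.

If $\rk(M-C)\le r$, then $\spr(C)\ge k:=\spr(M)-\lfloor r\rfloor$, and so $\spar(C)\ge k^2/2$.
\end{proof}

\section{Explicit lower bounds for spiky rank}\label{sec:explicit}

\subsection{Hamming-Distance-1}

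Let the rows and columns of $M$ be indexed by $\{0,1\}^n$, and let $N=2^n$. For a binary string $\rho$ of length $0\le|\rho|<n$, let $M_\rho$ be the submatrix whose rows begin with $\rho0$ and whose columns begin with $\rho1$.

\begin{lemma}\label{lem:tree}
Over any field, $\sum_\rho\rk(M_\rho)\le2N\cdot\spr(M)$. In particular, if every $M_\rho$ is invertible, then $\spr(M)\ge n/4$.
\end{lemma}

\begin{proof}
Write $M$ as a sum of $\spr(M)$ spiky matrices. Each block has rank at most one, so at least $\rk(M_\rho)$ blocks meet $M_\rho$. If a block $A\times B$ meets $M_\rho$, then $\rho$ has two children in the tree of prefixes of the strings in $A\cup B$. This tree has $|A\cup B|$ leaves, so fewer than $|A|+|B|$ of its nodes have two children. Thus $\sum_\rho\rk(M_\rho)$ is at most the total size of the blocks, which is at most $2N\cdot\spr(M)$ by Fact~\ref{fact:size}.

If every $M_\rho$ is invertible, then each length $j\in\{0,\dots,n-1\}$ contributes $2^j\cdot2^{n-j-1}=N/2$ to the sum.
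\end{proof}

\thmhd*

\begin{proof}
The strings $\rho0x'$ and $\rho1y'$ are at distance one exactly when $x'=y'$. So every $(\HD)_\rho$ is an identity matrix, and Lemma~\ref{lem:tree} gives the lower bound.

For the upper bound, split the coordinates into $\lceil n/2\rceil$ groups of size at most two. For each group, consider the condition that $x$ and $y$ agree outside the group and have opposite parities inside it. This is an equality of labels, so it defines a blocky matrix. These matrices sum to $\HD$.
\end{proof}

\subsection{Lower bound framework}

\begin{theorem}\label{thm:frame}
Let $M\in\R^{N\times N}$, let $s,k,D>0$, and let $\gamma\in(0,1)$. Assume that:
\begin{enumerate}[noitemsep,label=\textup{(Q\arabic*)}]
\item $\spar(M|_{A\times B})\le k(|A|+|B|)$ whenever $|A|+|B|\le s$;
\item every real matrix whose support is that of $M$ with at most $\gamma\cdot\spar(M)$ entries deleted has rank at least $D$.
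\end{enumerate}
Then
\[
\spr(M)\ge\min\left(\frac{\gamma\cdot\spar(M)}{2kN},\ \frac12\log\frac{Ds}{2N}\right).
\]
\end{theorem}

\begin{proof}
Write $M$ as a sum of $t=\spr(M)$ spiky matrices, and call a block small if its size is at most $s$. Let $L$ be the sum of the remaining blocks. By Fact~\ref{fact:size}, $\rk(L)\le2Nt/s$. Let $a_i,b_i$ be labels for the small blocks of the $i$th summand, and put
\[
F[x,y]=\prod_{i=1}^t\big(a_i(x)-b_i(y)\big).
\]
Then $\rk(F)\le2^t$, and $F$ vanishes exactly on the union of the small blocks. Hence
\[
\rk(F\circ M)=\rk(F\circ L)\le2^t\cdot2Nt/s\le4^t\cdot2N/s.
\]
By (Q1) and Fact~\ref{fact:size}, multiplication by $F$ deletes at most $2kNt$ entries from the support of $M$. So either $2kNt>\gamma\cdot\spar(M)$, or (Q2) gives $D\le4^t\cdot2N/s$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 6.1]{HMRSS26}. The first hypothesis there is (Q1) for all $|A|,|B|\le s$. The second asks for a $D\times D$ permutation submatrix in every $M'\le M$ (entrywise) that differs from $M$ in at most $\gamma\cdot\spar(M)$ places. To deduce (Q2), form $M'$ by lowering the deleted entries to negative values; for Boolean $M$ one may simply set them to zero. On the resulting submatrix, any matrix as in (Q2) has exactly one nonzero entry in each row and each column, so its rank is at least $D$.
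\end{remark}

\subsection{Expanders}\label{sec:exp}

The expander mixing lemma (see \cite{HLW06}) states that for all vertex sets $A,B$ of an $(N,d,\lambda)$-expander,
\[
\spar(M_G|_{A\times B})\le\frac{d|A||B|}N+\lambda\sqrt{|A||B|}.
\]

\thmexp*

\begin{proof}
Apply Theorem~\ref{thm:frame} with $s=\lambda N/d$, $k=\lambda$, $\gamma=1/2$ and $D=N/(2d)$. If $m=|A|+|B|\le s$, then the mixing bound is at most $dm^2/(4N)+\lambda m/2\le\lambda m$, which is (Q1).

For (Q2), consider a matrix of rank $r$ whose support lies within that of $M_G$. Every nonzero row has a nonzero entry in one of $r$ basis columns. So there are at most $rd$ nonzero rows and at most $rd^2$ nonzero entries. If at least $Nd/2$ entries are nonzero, then $r\ge D$.

Thus $t=\spr(M_G)$ satisfies $t\ge d/(4\lambda)$ or $2t+2\ge\log(\lambda N/d^2)$. We have $t\ge1$. We also have $\lambda\ge1$, since for an edge $uv$ the vector $e_u-e_v$ has Rayleigh quotient $-1$. So the second alternative gives $4t\ge\log(N/d^2)$.
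\end{proof}

\subsection{Inner Product and Disjointness}

For $x,y\in\{0,1\}^n$, let $\IP[x,y]=\langle x,y\rangle\bmod2$ and $\Disj[x,y]=\mathbf 1[\langle x,y\rangle=0]$.

\begin{corollary}
$\spr(\IP)\ge n/4-1$ and $\spr(\Disj)\ge n/4$.
\end{corollary}

\begin{proof}
Let $H=J-2\,\IP$. Every $H_\rho$ is a Walsh--Hadamard matrix up to sign, so $n/4\le\spr(H)\le\spr(\IP)+1$ by Lemma~\ref{lem:tree}. Complementing the column indices of $\Disj$ turns it into the inclusion matrix $Z[x,y]=\mathbf 1[x\le y\text{ coordinatewise}]$. Every $Z_\rho$ is again an inclusion matrix, hence triangular with unit diagonal, and the lemma applies.
\end{proof}

Unlike the $\Omega(n/\log n)$ bounds of \cite{HMRSS26}, this corollary says nothing about sign spiky rank.

\section{Relations to other measures}\label{sec:relations}

\subsection{Blocky rank}

\begin{lemma}\label{lem:affine}
Let $X$ be a finite set and let $z\colon X\to\R^k$. Suppose we are given any number of lists, each consisting of at most $q$ affine equations, where $q\ge1$, and suppose every $z(x)$ satisfies some equation from each list. Then $X$ can be partitioned into at most $q^k$ classes so that, for every class and every list, a single equation from the list holds throughout the class.
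\end{lemma}

\begin{proof}
We show by induction that $q^m$ classes suffice when the affine hull of $z(X)$ has dimension at most $m$. If every list has an equation that holds on all of $z(X)$, then one class suffices. This is always the case for $m=0$. Otherwise, take a list with no such equation, and split $X$ according to the first equation on that list that $z(x)$ satisfies. Each of the at most $q$ parts has an affine hull of smaller dimension, so the induction hypothesis applies to it.
\end{proof}

\thmbr*

\begin{proof}
Write
\[
M[x,y]=\sum_{i=1}^kB_i[x,y]\,u_i(x)\,v_i(y),\qquad B_i[x,y]=\mathbf 1[a_i(x)=b_i(y)].
\]
For $P\subseteq[k]$, let $E_P$ be the indicator of the entries at which $B_i=1$ exactly for $i\in P$. It is the entrywise product of the $B_i$ for $i\in P$ and the $J-B_i$ for $i\notin P$, so $\br(E_P)\le2^{k-|P|}$. It suffices to find a sum $W_P$ of $(k+2)^k$ blocky matrices that agrees with $M$ wherever $E_P=1$. Then $M=\sum_PE_P\circ W_P$, and
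\[
\br(M)\le\sum_P2^{k-|P|}(k+2)^k=3^k(k+2)^k.
\]

Fix $P$. The support of $E_P$ lies in the blocks of the entrywise product of the $B_i$ with $i\in P$ (which is $J$ if $P$ is empty). Let $X\times Y$ be one of these blocks. Encode each row $x\in X$ by the point $z(x)\in\R^k$ with
\[
z_i(x)=u_i(x)\quad(i\in P),\qquad z_i(x)=a_i(x)\quad(i\notin P).
\]
To each column $y\in Y$ attach the following list of at most $k+2$ equations:
\[
z_i=b_i(y)\quad(i\notin P),\qquad\sum_{i\in P}v_i(y)z_i=0,\qquad\sum_{i\in P}v_i(y)z_i=1.
\]
If $E_P[x,y]=0$, then $z(x)$ satisfies an equation of the first kind. If $E_P[x,y]=1$, then it satisfies exactly one equation of the list, namely the one saying that the sum equals $M[x,y]$.

Lemma~\ref{lem:affine} therefore partitions $X$ into classes $X_c$, indexed by $c\in[(k+2)^k]$ and possibly empty. Let $Y_c$ be the set of $y\in Y$ whose last equation holds throughout $X_c$. Suppose $x\in X_c$ and $E_P[x,y]=1$. The only equation of $y$ that $z(x)$ satisfies must be the one shared by all of $X_c$. Hence $M[x,y]=1$ exactly when $y\in Y_c$.

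For each $c$, the rectangles $X_c\times Y_c$ coming from the different blocks $X\times Y$ form one blocky matrix. The sum of these matrices over $c$ is the required $W_P$.
\end{proof}

\subsection{The $\gamma_2$-norm}

The norm $\gamma_2(M)$ is the minimum, over factorizations $M=UV$, of the largest Euclidean norm of a row of $U$ times the largest Euclidean norm of a column of $V$. In \cite{HMRSS26}, Boolean matrices with $\spr(M)=\Omega(\gamma_2(M)^2)$ are obtained by counting. The hypercube is an explicit example.

\begin{corollary}
$\spr(\HD)\ge\frac14\gamma_2(\HD)^2$.
\end{corollary}

\begin{proof}
The factorization $\HD=\HD\cdot I$ gives $\gamma_2(\HD)\le\sqrt n$. Apply Theorem~\ref{thm:hd}.
\end{proof}

\end{document}
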